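\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\ka}{K\"{a}hler}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal time existence of conical K\"{a}hler-Ricci flow]{A short proof of maximal time existence for the conical K\"{a}hler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem on the unnormalized conical \ka-Ricci flow along a simple normal crossing divisor. The flow has a unique solution, smooth off the divisor and $C^{2,\alpha}$ along it, for as long as its cohomology class is \ka. Our $C^{2}$-estimate needs no curvature computation. Our $C^{2,\alpha}$-estimate needs no Sobolev inequality, Liouville theorem or Schauder theory on cones. It follows from the maximum principle and the classical weak Harnack inequality, applied away from the divisor.
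\end{abstract}

\maketitle

\section{Introduction}

On a compact \ka\ manifold, the \ka-Ricci flow can be continued as long as its cohomology class stays \ka. This theorem of Tian-Zhang \cite{TZ} is the starting point of the analytic minimal model program of Song-Tian \cite{ST}. Metrics with cone singularities along a divisor have been much studied in connection with the \ka-Einstein problem, see \cite{Do, JMR, CGP, GP}. For a smooth divisor, the corresponding flow was developed by Chen-Wang \cite{CW1, CW2}, Wang \cite{W} and Liu-Zhang \cite{LZ}. Shen \cite{Sh1, Sh2} extended the Tian-Zhang theorem to the conical flow, allowing normal crossings. The purpose of this paper is to simplify the proof of that result.

Let $(M,\omega_0)$ be a compact \ka\ manifold of dimension $n$, let $D=D_1\cup\dots\cup D_l$ be a simple normal crossing divisor, and let $\beta_i\in(0,1)$. An \emph{adapted chart} is a coordinate polydisc, with coordinates defined near its closure, in which the components of $D$ that meet the closure are coordinate hyperplanes. In such a chart we renumber so that these components are $D_j=\{z_j=0\}$, $j\le m$, and in formulas involving $z_j$ we read $\beta_j=1$ for $j>m$. A \ka\ metric on $M\setminus D$ is \emph{conic} if in adapted charts it is uniformly equivalent to
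$$\omega_\beta=\sqrt{-1}\sum_{j=1}^n|z_j|^{2\beta_j-2}\,dz_j\wedge d\bar z_j .$$
Let $S_i$ be a defining section of $D_i$, and let $\|\cdot\|_i$ be a Hermitian metric on its line bundle, with curvature $\Theta_i$. Put $s_i=\|S_i\|_i^2$. Fix a small constant $k>0$; it is enough that $k\sum\beta_is_i^{\beta_i}|\Theta_i|_{\omega_0}\le\frac12$. The unnormalized conical \ka-Ricci flow is
\begin{equation}\label{eq:flow}
\begin{cases}
\partial_t\omega=-\Ric(\omega)+2\pi\sum_{i}(1-\beta_i)[D_i],\\
\omega(0)=\omega^*=\omega_0+k\sum_{i}\ddb s_i^{\beta_i}.
\end{cases}
\end{equation}
By a solution we mean a smooth family of \ka\ metrics on $M\setminus D$, uniformly conic on compact time intervals, which satisfies \eqref{eq:flow} in the sense of currents.

\begin{theorem}[Shen]\label{main}
Let
$$T_0=\sup\Big\{t:\ [\omega_0]-2\pi t\Big(c_1(M)-\sum_i(1-\beta_i)c_1(D_i)\Big)\text{ is a \ka\ class}\Big\}.$$
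Then \eqref{eq:flow} has a unique solution on $[0,T_0)$. It is smooth outside $D$. Its potential is $C^{2,\alpha}$ along $D$ on $[0,T]$ for every $T<T_0$, where $\alpha>0$ depends only on $n$ and the $\beta_i$.
\end{theorem}

This is \cite[Theorem 1.1]{Sh1}, where the factor $2\pi$ is absorbed in the Chern classes. The meaning of $C^{2,\alpha}$ is recalled in Section \ref{sec:holder}. The theorem has two difficult steps, and we replace both.

The first is the $C^2$-estimate. In \cite{Sh1} it rests on the work of Guenancia-P\u{a}un \cite{GP}, who compute the curvature of a regularized conic metric and compensate its unbounded part by an auxiliary function. Datar-Song \cite{DS} and Lin-Shen \cite{LS} have elliptic arguments which reduce normal crossings to the case of a smooth divisor. We do not differentiate any conic reference metric. We estimate the coefficients $g_{j\bar j}$ one at a time in adapted charts, and we pass from chart to chart by taking a maximum.

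The second is the $C^{2,\alpha}$-estimate. Shen \cite{Sh2}, following Tian \cite{Ti}, uses Moser iteration on the cone, Gehring's lemma and comparison with a linear equation. The elliptic argument of \cite{GP} uses branched covers, conic Sobolev and Harnack inequalities, and approximation by rational angles. The approach of Chen-Wang \cite{CW2, CW3} uses a Liouville theorem and conic Schauder estimates; for normal crossings the Schauder theory is due to Guo-Song \cite{GS}. We observe that the argument of Evans and Krylov \cite{Ev, Kr} needs the Harnack inequality only on one region at a definite distance from $D$. An explicit barrier then carries the information to $D$. The metric is multivalued in flat coordinates, and we handle this by averaging over finitely many sheets. Rational and irrational angles, and any number of components, are treated at once.

Several ingredients are borrowed. The approximation scheme and the $C^0$-estimates follow \cite{TZ, ST, LZ, Sh1}. The computation \eqref{eq:gjj} is that of Aubin and Yau \cite{Ya}. Gluing by a maximum with cut-off functions is familiar from the regularization of plurisubharmonic functions \cite{De}. Multivalued flat coordinates and their monodromy appear in \cite{GP, Ti, Sh2}. Our barrier is of Hopf type, and pushing a maximum off the divisor is the trick of Jeffres \cite{Je}.

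Besides short time existence for smooth parabolic equations, we quote two standard results. Neither involves singular metrics.

\smallskip
\noindent\textbf{Local estimates} (\cite[Proposition 2.2]{LZ}; see also \cite{SW}). Let $\omega$ be a smooth family of \ka\ metrics solving $\partial_t\omega=-\Ric(\omega)+\theta$ on $B\times[0,T]$. Here $B\subset\mathbb C^n$ is a ball and $\theta$ is a fixed smooth closed $(1,1)$-form, whose sign plays no role. Suppose that $\omega$ lies between $A^{-1}$ and $A$ times the Euclidean metric. Then on a smaller ball, and on all of $[0,T]$, each derivative of $\omega$ is bounded in terms of $A$, $T$, the balls, and finitely many derivatives of $\theta$ and $\omega(0)$.

\smallskip
\noindent\textbf{Weak Harnack inequality} (Krylov-Safonov \cite{KS}; see \cite{IS}). Let $U\subset\mathbb R^d$ be open and connected, let $K\subset U$ be compact, and let $t_0<t_1<t_2<t_3<t_4$. Suppose that $F\ge0$ is smooth and $\partial_tF\ge\sum a^{ij}\partial_i\partial_jF$ on $U\times(t_0,t_4]$, with $\Lambda^{-1}\le(a^{ij})\le\Lambda$. Then
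\begin{equation}\label{eq:harnack}
\int_{K\times[t_1,t_2]}F^p\le C\inf_{K\times[t_3,t_4]}F^p,
\end{equation}
where $p\in(0,1)$ and $C$ depend only on $\Lambda,U,K$ and the $t_i$. This form follows from the one for cylinders by the usual chaining.

\section{Maximal time existence}\label{sec:exist}

\subsection{Approximation, and $C^0$-estimate}

Fix $0<T<T_0$. For a smooth volume form $\Omega$ put
$$\rho=-\Ric(\Omega)+\sum_i(1-\beta_i)\Theta_i,\qquad \omega_t=\omega_0+t\rho .$$
By the $\partial\bar\partial$-lemma we can choose $\Omega$ so that $\omega_T>0$, and then $\omega_t>0$ on $[0,T]$. For $0\le\ep\le1$ let
$$\psi_\ep=\sum_i(s_i+\ep)^{\beta_i},\qquad \Omega_\ep=\Omega\prod_i(s_i+\ep)^{\beta_i-1},$$
and consider the equation
\begin{equation}\label{eq:ma}
\dot u=\log\frac{\omega^n}{\Omega_\ep},\qquad \omega=\omega_t+\ddb u>0,\qquad u(0)=k\psi_\ep .
\end{equation}
In this section constants may depend on $T$ but not on $\ep$.

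In an adapted chart write $s_j=|z_j|^2e^{-f_j}$ for $j\le m$. Then
\begin{equation}\label{eq:eta}
\eta_j:=\frac{\sqrt{-1}\,\partial s_j\wedge\bar\partial s_j}{s_j}=e^{-f_j}\sqrt{-1}\,(dz_j-z_j\partial f_j)\wedge\overline{(dz_j-z_j\partial f_j)}.
\end{equation}
So each $\eta_i$ is a smooth semipositive form on $M$, and $\ddb s_i=\eta_i-s_i\Theta_i$. It follows that
\begin{align}
\ddb(s_i+\ep)^{\beta_i}&=\frac{\beta_i(\beta_is_i+\ep)}{(s_i+\ep)^{2-\beta_i}}\,\eta_i-\frac{\beta_is_i}{(s_i+\ep)^{1-\beta_i}}\,\Theta_i,\label{eq:psi}\\
\frac{\theta_i}{1-\beta_i}:=\Theta_i+\ddb\log(s_i+\ep)&=\frac{\ep}{(s_i+\ep)^2}\,\eta_i+\frac{\ep}{s_i+\ep}\,\Theta_i .\label{eq:theta}
\end{align}
For $\ep>0$, equation \eqref{eq:ma} implies $\partial_t\omega=-\Ric(\omega)+\theta$, where $\theta=\sum\theta_i$.

Fix finitely many adapted charts $U_a$, and open sets $U_a'\Subset U_a$ covering $M$. In each chart put $\sigma_j=(s_j+\ep)^{1-\beta_j}$ for $j\le m$, and $\sigma_j=1$ for $j>m$. In \eqref{eq:psi} the coefficient of $\Theta_i$ is at most $\beta_is_i^{\beta_i}$ in absolute value, and that of $\eta_i$ is comparable to $(s_i+\ep)^{\beta_i-1}$. Also $|z_j|^2/\sigma_j$ is bounded. Hence for a small $\kappa>0$, depending on $T$, the form $\hat\omega=\omega_t+\kappa\ddb\psi_\ep$ satisfies
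\begin{equation}\label{eq:model}
C^{-1}\hat\omega\le\sqrt{-1}\sum_j\sigma_j^{-1}dz_j\wedge d\bar z_j\le C\hat\omega\qquad\text{on }\overline{U_a}\times[0,T].
\end{equation}
By the choice of $k$, the same bounds hold for $\omega_0+k\ddb\psi_\ep$. In particular $\hat\omega\ge c\,\omega_0$, and both $\log(\hat\omega^n/\Omega_\ep)$ and $\dot u(0)$ are bounded.

Let $\ep>0$, and let $u$ be a smooth solution of \eqref{eq:ma} on $[0,T']$ with $T'\le T$. Put $\phi=u-\kappa\psi_\ep$, so that $\omega=\hat\omega+\ddb\phi$. We write $\Delta=\tr_\omega\ddb$ and $\Box=\partial_t-\Delta$.

\begin{lemma}\label{lem:c0}
$|u|+|\dot u|\le C$.
\end{lemma}

\begin{proof}
At a spatial maximum of $\phi$ we have $\dot\phi\le\log(\hat\omega^n/\Omega_\ep)\le C$, and at a spatial minimum $\dot\phi\ge-C$. So $\phi$ and $u$ are bounded. Next,
\begin{equation}\label{eq:boxphi}
\Box\dot u=\tr_\omega\rho,\qquad \Box\phi=\dot u-n+\tr_\omega\hat\omega .
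\end{equation}
Choose $B$ with $\pm\rho\le(B-1)\hat\omega$. The arithmetic-geometric mean inequality gives $\tr_\omega\hat\omega\ge ce^{-\dot u/n}$, so
$$\Box(\dot u-B\phi)\le B(n-\dot u),\qquad \Box(\dot u+B\phi)\ge ce^{-\dot u/n}+B(\dot u-n).$$
Thus $\dot u\le C$ at a maximum of $\dot u-B\phi$, and $\dot u\ge-C$ at a minimum of $\dot u+B\phi$. Since $\phi$ is bounded, the lemma follows.
\end{proof}

\subsection{$C^2$-estimate}

\begin{theorem}\label{thm:c2}
$C^{-1}\hat\omega\le\omega\le C\hat\omega$.
\end{theorem}

\begin{proof}
Write $\omega=\sqrt{-1}g_{p\bar q}\,dz_p\wedge d\bar z_q$ in $U_a$, and fix $j$. The flow reads $\partial_tg_{j\bar j}=\partial_j\partial_{\bar j}\log\det g+\theta_{j\bar j}$. By the \ka\ condition,
\begin{equation}\label{eq:gjj}
\Box g_{j\bar j}=\theta_{j\bar j}-|\partial_jg|_\omega^2,
\end{equation}
where $\partial_jg$ is the tensor with components $\partial_jg_{p\bar q}$. Since $\partial_pg_{j\bar j}=\partial_jg_{p\bar j}$, the Cauchy-Schwarz inequality gives $|\partial g_{j\bar j}|_\omega^2\le g_{j\bar j}|\partial_jg|_\omega^2$. Hence
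$$\Box\log g_{j\bar j}\le\sum_i\frac{(\theta_i)_{j\bar j}}{g_{j\bar j}} .$$

We use that $\gamma_{j\bar j}/g_{j\bar j}\le\tr_\omega\gamma$ for every semipositive form $\gamma$. If $D_i$ is not the hyperplane $\{z_j=0\}$, then $(\eta_i)_{j\bar j}\le Cs_i$ by \eqref{eq:eta}. So $(\theta_i)_{j\bar j}\le C$ by \eqref{eq:theta}, and the $i$-th term is at most $C\tr_\omega\omega_0$. If $D_i=\{z_j=0\}$, then $\theta_i+C\omega_0\ge0$, so the $i$-th term is at most $\tr_\omega\theta_i+C\tr_\omega\omega_0$. In this case $\Box\log\sigma_j=-\tr_\omega\theta_i+(1-\beta_i)\tr_\omega\Theta_i$. Therefore, for every $j$,
\begin{equation}\label{eq:local}
\Box\log(\sigma_jg_{j\bar j})\le C\tr_\omega\omega_0 .
\end{equation}

By \eqref{eq:model} there is $\Lambda>0$, independent of $\ep$ and of the metric $\omega$, such that
\begin{equation}\label{eq:compare}
\big|\max_j\log(\sigma_jg_{j\bar j})-\log\tr_{\hat\omega}\omega\big|\le\Lambda\qquad\text{on each }\overline{U_a}.
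\end{equation}
Choose smooth functions $\chi_a$ equal to $0$ on $U_a'$ and to $-3\Lambda$ near $\partial U_a$. Maximize
$$Z=\log(\sigma_jg_{j\bar j})+\chi_a-B\phi$$
over all $a$, all $j$ and all points of $\overline{U_a}\times[0,T']$. The maximum is not attained on $\partial U_a$. Indeed such a point lies in some $U_b'$, and by \eqref{eq:compare} the chart $U_b$ gives a larger value there.

If the maximum is attained at $t=0$, it is bounded. Otherwise we use \eqref{eq:local}, \eqref{eq:boxphi} and Lemma \ref{lem:c0}. For $B$ large they give, at the maximum,
$$0\le\Box Z\le C\tr_\omega\omega_0-B(\dot u-n+\tr_\omega\hat\omega)\le C-\tr_\omega\hat\omega .$$
The ratio $\omega^n/\hat\omega^n$ is bounded above and below by Lemma \ref{lem:c0}. So $\tr_{\hat\omega}\omega\le C$ at this point, and $\max Z\le C$. Now \eqref{eq:compare} on the sets $U_a'$ gives $\omega\le C\hat\omega$ everywhere. The volume ratio gives the opposite inequality.
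\end{proof}

\subsection{Convergence and uniqueness}

For fixed $\ep>0$, Theorem \ref{thm:c2} and the local estimates bound all derivatives of the solution. Together with short time existence, this shows that \eqref{eq:ma} has a smooth solution on $[0,T]$. On compact subsets of $M\setminus D$ the bounds are uniform in $\ep$. So along a sequence $\ep\to0$ the solutions converge in $C^\infty_{loc}((M\setminus D)\times[0,T])$. The limit $u$ solves \eqref{eq:ma} with $\ep=0$, the functions $u$ and $\dot u$ are bounded, and $\omega$ is uniformly conic.

The approximating metrics are dominated by $C\omega_\beta$, which has integrable coefficients. Hence $\omega=\omega_t+\ddb u$ as currents on $M$. Apply $\ddb$ to \eqref{eq:ma} and use the Poincar\'e-Lelong formula $\ddb\log s_i=2\pi[D_i]-\Theta_i$. This gives \eqref{eq:flow}.

Let $\omega'$ be another solution of \eqref{eq:flow} on $[0,T]$. The function
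$$u'=k\psi_0+\int_0^t\log\frac{\omega'^n}{\Omega_0}\,dt$$
is bounded. Off $D$ we have $\omega'=\omega_t+\ddb u'$, since both sides have the same initial value and the same time derivative. So $u'$ also solves \eqref{eq:ma} with $\ep=0$. Let $G=\sum\log s_i$, and choose $C$ with $\pm\ddb G\le C\omega$ off $D$. For small $\delta>0$, each of the two functions
$$\pm(u'-u)+\delta G-3nC\delta t$$
attains its maximum off $D$. Suppose this happens at a positive time. At that point $\omega'\le(1+C\delta)\omega$ for the upper sign, and $\omega'\ge(1-C\delta)\omega$ for the lower sign. In both cases $\pm(\dot u'-\dot u)\le2nC\delta$, which is impossible at a maximum. So the maximum is attained at $t=0$, and letting $\delta\to0$ gives $u'=u$.

By uniqueness, the solutions for different $T$ fit together to a solution on $[0,T_0)$. It remains to prove its regularity along $D$.

\section{$C^{2,\alpha}$-estimate along the divisor}\label{sec:holder}

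The \emph{potential} of the solution is $\varphi=u-k\psi_0$. Thus $\omega=\omega^*+t\rho+\ddb\varphi$ and $\varphi(0)=0$. Changing $\Omega$ only adds to $\varphi$ the product of $t$ and a smooth function.

In an adapted chart let $d_\beta$ be the distance of $\omega_\beta$, and put
$$\bar d\big((x,t),(y,t')\big)=d_\beta(x,y)+|t-t'|^{1/2},\qquad \xi_j=|z_j|^{1-\beta_j}\frac{\partial}{\partial z_j}.$$
A function is $C^\alpha$ if it is bounded and $\alpha$-H\"older for $\bar d$ on $(K\setminus D)\times[0,T]$, for each compact subset $K$ of the chart. As in \cite{GP, Sh1}, $\varphi$ is $C^{2,\alpha}$ if $\varphi$, $\dot\varphi$, $\xi_j\varphi$ and $\partial\bar\partial\varphi(\xi_i,\bar\xi_j)$ are $C^\alpha$ in adapted charts.

\subsection{Flat coordinates}

We work in $\mathbb C^n$, with $D=\{z_1\cdots z_m=0\}$ and $0\le m\le n$. In the multivalued coordinates $w_j=z_j^{\beta_j}/\beta_j$, the metric $\omega_\beta$ is Euclidean. Put
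$$P_r=\{|w_j|<r\text{ for all }j\}\setminus D,\qquad Q_r=P_r\times(-r^2,0].$$
A \emph{local solution} is a smooth family of \ka\ metrics on a set $P_r\times J$ with
$$\partial_t\omega=-\Ric(\omega),\qquad A^{-1}\omega_\beta\le\omega\le A\omega_\beta .$$
Until the end of Subsection \ref{sub:decay}, constants depend only on $n$, $\beta$ and $A$.

Let $H$ be the matrix of $\omega$ in the coordinates $w$. Its eigenvalues lie in $[A^{-1},A]$. The scaling $(w,t)\mapsto(\lambda w,\lambda^2t)$, with $H$ unchanged, preserves local solutions. The branches of $H$ are the unitary conjugates
$$H^\nu_{i\bar j}=\gamma_i^{\nu_i}\,\bar\gamma_j^{\nu_j}H_{i\bar j},\qquad \nu\in\mathbb Z^n,\quad\gamma_j=e^{-2\pi\sqrt{-1}\beta_j}.$$
\emph{Suprema, infima and oscillations are taken over all branches}, unless a branch is specified. Matrices carry the operator norm.

Let $H^\circ$ be obtained from $H$ by setting to zero the entries with $i\ne j$ and $\min(i,j)\le m$. This matrix is single valued.

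\begin{lemma}\label{lem:avg}
There is a finitely supported probability measure $\mu$ on $\mathbb Z^n$, depending only on $\beta$, such that $H^\circ=\sum_\nu\mu_\nu H^\nu$.
\end{lemma}

\begin{proof}
For $j\le m$ we have $\gamma_j\ne1$. So the powers of $\gamma_j$ are the vertices of a regular polygon (possibly $\pm1$), or they are dense in the circle. In either case $0$ is a convex combination of finitely many of them. Let $\mu$ be the product of these weights for $j\le m$ and of the point mass at $0$ for $j>m$.
\end{proof}

Let $\Sigma$ be the unit sphere of $\mathbb C^n$ together with one extra point $*$. Give it the measure $dv$ which is the invariant probability measure on the sphere and has mass one at $*$. Define
$$\ell_v(H)=\sum H_{i\bar j}v_i\bar v_j\quad(|v|=1),\qquad \ell_*(H)=-\log\det H .$$
On every branch,
\begin{equation}\label{eq:sub}
\Box\,\ell_v(H)\le0\qquad\text{for all }v\in\Sigma .
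\end{equation}
For $|v|=1$ this is \eqref{eq:gjj} with $\theta=0$, after a linear change of the coordinates $w$. For $v=*$ equality holds, as one sees by taking the trace of the flow equation. The next lemma says that upper bounds for these subsolutions control $H$ from both sides.

\begin{lemma}\label{lem:alg}
If $H$ and $K$ are Hermitian matrices with eigenvalues in $[A^{-1},A]$, then
$$|H-K|\le C\int_\Sigma\big(\ell_v(H)-\ell_v(K)\big)_+\,dv .$$
\end{lemma}

\begin{proof}
Let $X=H-K$. Since $\ell_*$ is convex, the integral is at least
$$\int_{|v|=1}\ell_v(X)_+\,dv+\big(-\tr(K^{-1}X)\big)_+ .$$
This expression is continuous in $(X,K)$ and positively homogeneous of degree one in $X$. It vanishes only if $X\le0$ and $\tr(K^{-1}X)\ge0$, that is, only if $X=0$. By compactness it is at least $c|X|$.
\end{proof}

Neither the divisor nor the branching affects the maximum principle.

\begin{lemma}\label{lem:mp}
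Let $O\subset\mathbb C^n$ be bounded and open, and let a local solution be defined near $(\overline O\setminus D)\times[t_1,t_2]$. Let $f$ be a bounded, smooth, single valued function there, with $\Box f\ge0$ on $(O\setminus D)\times(t_1,t_2]$. If $\ell_v(H)\le f$ on all branches over the parabolic boundary minus $D$, then the same holds inside.
\end{lemma}

\begin{proof}
Locally, the branches of $\ell_v(H)$ are the functions $\ell_{v'}(H)$ for one branch of $H$, where $v'$ runs through an orbit of diagonal unitary matrices. (The orbit of $*$ is $*$.) Let $v'$ run through the closure of this orbit. For $\delta>0$ the function
$$\max_{v'}\ell_{v'}(H)-f+\delta\Big(\sum_{j\le m}\log|z_j|-t\Big)$$
is single valued and continuous, and it tends to $-\infty$ along $D$. Suppose its maximum is not on the parabolic boundary, and fix a maximizing $v'$ at the maximum point. We obtain a smooth function with a local maximum at which $\Box\le-\delta$, by \eqref{eq:sub}. This is impossible. Now let $\delta\to0$.
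\end{proof}

\subsection{Decay of the oscillation}\label{sub:decay}

\begin{proposition}\label{prop:decay}
There is $\alpha>0$, depending only on $n$ and $\beta$, such that every local solution on $Q_1$ satisfies $\osc_{Q_r}H\le Cr^\alpha$ for $r\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a barrier.} Put $x_j=|w_j|^2$ and
$$\Psi=\sum_{j=1}^n(x_j-1)^4,\qquad O=\{\Psi<n+1\},\qquad E=\{\tfrac12\le|w_j|\le2\text{ for all }j\}.$$
Then $\Psi\le n$ on $P_1$, and $x_j<n+2$ on $O$. Let $b=e^{-N\Psi}-e^{-N(n+1)}$. For any \ka\ metric between $A^{-1}\omega_\beta$ and $A\omega_\beta$, computing in the coordinates $w$ gives
$$\frac{e^{N\Psi}}{N}\Delta b=N|\partial\Psi|_\omega^2-\Delta\Psi\ge\sum_j4(x_j-1)^2\Big[\frac{4N}{A}x_j(x_j-1)^4-g^{j\bar j}(4x_j-1)\Big],$$
where $A^{-1}\le g^{j\bar j}\le A$. On $O$ each summand is at least $-CN^{-1/2}$, because it can be negative only where $(x_j-1)^2\le CN^{-1/2}$. The $j$-th summand is at least $1/A$ if $x_j\le\frac18$. For $N$ large the same is true if $\frac18\le x_j\le\frac14$ or $x_j\ge4$. So we can fix $N$ and $a,b_0>0$ such that
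$$\Delta b\ge a\ \text{ on }O\setminus(E\cup D),\qquad b\le1,\qquad b=0\ \text{ on }\partial O,\qquad b\ge b_0\ \text{ on }P_1 .$$
Put $L=1/a$, fix $R$ with $R^2>L+n+9$, and fix $\tau\in(0,1)$ with $a\tau^2\le b_0/2$.

Now take a local solution on $Q_R$, and define
$$h_r(v)=\sup_{Q_r}\ell_v(H),\qquad F_v=h_R(v)-\ell_v(H)\ge0,\qquad e(v)=\inf_{E\times[-L,0]}F_v .$$
Apply Lemma \ref{lem:mp} on $(O\setminus E)\times[-L,0]$ with $f=h_R(v)-e(v)(b+at)$. Its hypotheses hold because $\Box(b+at)\le0$ there, $b+at\le0$ on $\partial O$ and at $t=-L$, and $b+at\le1$ on $E$. We get $F_v\ge e(v)(b+at)$ on $(O\setminus D)\times[-L,0]$, and therefore
\begin{equation}\label{eq:growth}
h_R(v)-h_\tau(v)\ge\tfrac12b_0\,e(v).
\end{equation}

\emph{Step 2: the Harnack inequality away from $D$.} Let
$$\bar F_v=\sum_\nu\mu_\nu\big(h_R(v)-\ell_v(H^\nu)\big).$$
This function is single valued: it is $h_R(v)-\ell_v(H^\circ)$ for $|v|=1$, by Lemma \ref{lem:avg}, and it is $F_*$ for $v=*$.

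Put $z_j=e^{\zeta_j}$ for all $j$. A branch of $H$ is then a function of $(\zeta,t)$, and the other branches are its translates by $2\pi\sqrt{-1}\,\nu$. The region $\{\frac14<|w_j|<3\text{ for all }j\}$ lifts to a product of strips. There $\Box$ is uniformly parabolic in $(\zeta,t)$ and has no lower order terms. Let $E_0$ be the part of the lift of $E$ where all $|\operatorname{Im}\zeta_j|\le\pi$. Let $K$ be the union of $E_0$ and its translates by $2\pi\sqrt{-1}\,\nu$ with $\mu_\nu>0$, and let $J=[-L-2,-L-1]$. By \eqref{eq:sub} and \eqref{eq:harnack}, each branch of $F_v$ satisfies
$$\inf_{E_0\times[-L,0]}F_v^p\ge c\int_{K\times J}F_v^p\ge c\int_{E_0\times J}\bar F_v^p .$$
The right hand side is the same for all branches. Hence
\begin{equation}\label{eq:e}
e(v)^p\ge c\int_{E_0\times J}\bar F_v^p .
\end{equation}

\emph{Step 3: integration over $v$.} Let $\delta=\osc_{Q_R}H$; we may assume $\delta>0$. Fix a point of $Q_R$ and a value $H$ there. Some value $H'$ taken on $Q_R$ satisfies $|H'-H|\ge\delta/3$. The measure $dv$ is unitarily invariant, so at this point Lemma \ref{lem:alg} gives
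$$\int_\Sigma\bar F_v\,dv=\int_\Sigma F_v\,dv\ge\int_\Sigma\big(\ell_v(H')-\ell_v(H)\big)_+\,dv\ge c\delta .$$
Since $0\le\bar F_v\le C\delta$, it follows that $\int_\Sigma\bar F_v^p\,dv\ge c\delta^p$ at every point. By \eqref{eq:e} we get $\int_\Sigma e^p\,dv\ge c\delta^p$, and H\"older's inequality gives $\int_\Sigma e\,dv\ge c\delta$.

Now let $\Phi(r)=\int_\Sigma\osc_{Q_r}\ell_v(H)\,dv$. It is nondecreasing in $r$, and it is comparable to $\osc_{Q_r}H$ by Lemma \ref{lem:alg}. By \eqref{eq:growth},
$$\Phi(R)-\Phi(\tau)\ge\int_\Sigma(h_R-h_\tau)\,dv\ge c\delta\ge c'\Phi(R).$$
Scaling and iterating, we obtain the proposition with an exponent $\alpha(n,\beta,A)$.

\emph{Step 4: the exponent.} By Step 3 there is $r_0=r_0(n,\beta,A)$ with $\osc_{Q_{r_0}}H\le1/(2A)$. Let $K_0$ be the value of $H^\circ$ at a point of $Q_{r_0}$. By Lemma \ref{lem:avg}, $K_0\ge A^{-1}$ and $|H-K_0|\le1/(2A)$ on $Q_{r_0}$. So $\frac12K_0\le H\le2K_0$ there. In view of its block form, $K_0$ becomes the identity after a rescaling of each of $z_1,\dots,z_m$ and a linear change of $z_{m+1},\dots,z_n$. This distorts the cylinders by a bounded factor, and in the new coordinates $A=2$. So we may take $\alpha=\alpha(n,\beta,2)$.
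\end{proof}

At the initial time a simpler barrier is enough.

\begin{lemma}\label{lem:initial}
A local solution on $P_1\times[0,t_1]$ satisfies, for $r\le\frac12$,
$$\osc_{P_r\times[0,\min(r^2,t_1)]}H\le C\Big(r^2+\osc_{P_1\times\{0\}}H\Big).$$
\end{lemma}

\begin{proof}
We have $\Box(\sum|w_j|^2+nAt)\ge0$. Lemma \ref{lem:mp} on $\{|w_j|<\frac12\text{ for all }j\}$ gives, for $C$ large,
$$\ell_v(H)\le\sup_{P_1\times\{0\}}\ell_v(H)+C\Big(\sum|w_j|^2+nAt\Big).$$
Apply Lemma \ref{lem:alg}, with $K$ any value of $H$ at $t=0$.
\end{proof}

\subsection{H\"older continuity of the metric}

We return to the solution of \eqref{eq:flow} on $[0,T]$. From now on constants may depend on all the data, including $T$. The exponent $\alpha>0$ may decrease from line to line, but it depends only on $n$ and $\beta$.

\begin{theorem}\label{thm:holder}
In an adapted chart, the functions $\omega(\xi_i,\bar\xi_j)$ are $C^\alpha$.
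\end{theorem}

\begin{proof}
These functions are bounded. So it suffices to compare their values at two points $(x,t)$ and $(y,t')$, with $t'\le t$, at small distance $d$, where $x$ lies in a fixed compact subset of the chart. Put $\lambda=d^{1/(n+3)}$. The numbers $|w_1(x)|,\dots,|w_m(x)|,\sqrt t$ miss one of the $n+2$ intervals $(\lambda^{q+1},\lambda^q]$, $1\le q\le n+2$. Call this interval $(r,R]$. Then
$$d\le r,\qquad r/R=\lambda,\qquad R\le\lambda .$$

Let $I=\{j\le m:|w_j(x)|\le r\}$. For $j\notin I$, choose a branch of $w_j$ at $x$ and use $w_j-w_j(x)$ as the $j$-th coordinate. If $j\le m$ and $j\notin I$, then $|w_j(x)|>R$, so the disc $|w_j-w_j(x)|<R$ maps to the punctured $z_j$-plane by a local isometry. Pulling back $\omega$, we get a local solution on $P_R\times[0,T]$ for the model whose cone factors are indexed by $I$. Both $x$ and $y$ lift to $P_{3r}$.

We claim that $H$ has oscillation at most $C\lambda^\alpha$ over $P_{3r}\times[t',t]$. If $\sqrt t>R$, this follows from Proposition \ref{prop:decay}, rescaled and translated in time. Otherwise $\sqrt t\le r$, and Lemma \ref{lem:initial} bounds the oscillation by $C(\lambda^2+\osc_{P_R\times\{0\}}H)$. For $j\le m$, the function $s_j^{\beta_j}$ is $|w_j|^2$ times a smooth function of $z$, and $\partial/\partial w_j=(\beta_jw_j)^{1/\beta_j-1}\partial/\partial z_j$. So the entries of $H$ at $t=0$ are polynomials in $w_j$, $w_j^{1/\beta_j-1}$ $(j\le m)$ and their conjugates, with coefficients smooth in $z$. Each of these factors has oscillation at most $CR^\alpha$ on $P_R$. This proves the claim.

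It remains to change frames. We have $\partial/\partial w_j=e^{\sqrt{-1}(1-\beta_j)\arg z_j}\xi_j$. So $\omega(\xi_i,\bar\xi_j)$ is $H_{i\bar j}$ times a phase, which is constant if $i=j$. If $i\ne j$ and one of $i,j$ lies in $I$, then $|H_{i\bar j}|\le C\lambda^\alpha$ at both points, by the claim and Lemma \ref{lem:avg}. If neither lies in $I$, the phase changes by at most $Cr/R=C\lambda$ from one point to the other. In all cases the two values differ by at most $C\lambda^\alpha=Cd^{\alpha/(n+3)}$.
\end{proof}

\subsection{The potential}

Since $\ddb\varphi=\omega-\omega(0)-t\rho$, Theorem \ref{thm:holder} shows that $\partial\bar\partial\varphi(\xi_i,\bar\xi_j)$ is $C^\alpha$. By \eqref{eq:ma}, $\dot\varphi$ differs from $\log(\omega^n/\omega_\beta^n)$ by a smooth function. So $\dot\varphi$ and $\varphi=\int_0^t\dot\varphi\,dt$ are $C^\alpha$. For the gradient we use a fact in one variable.

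\begin{lemma}\label{lem:grad}
Let $\beta\in(0,1]$. There is $\alpha=\alpha(\beta)>0$ such that every smooth function $f$ on the punctured unit disc satisfies
$$\big\||z|^{1-\beta}f_z\big\|_{C^\alpha(0<|z|\le1/2)}\le C\big(\sup|f|+\sup|z|^{2-2\beta}|f_{z\bar z}|\big),$$
where the H\"older norm is the Euclidean one.
\end{lemma}

\begin{proof}
Assume the right hand side is finite, and let $h=f_{z\bar z}$. The logarithmic potential $V$ of $h$ is bounded. So $f-V$ is a bounded harmonic function, which extends across $0$, and it is enough to treat $V$. We have $V_z=\mathcal Ch$, where
$$\mathcal Ch(z)=\frac1\pi\int_{|\zeta|<1}\frac{h(\zeta)}{z-\zeta}\,dA(\zeta).$$
The Cauchy transform $\mathcal C$ maps $L^q$ boundedly to $C^{1-2/q}$ for $2<q<\infty$. This settles the case $\beta=1$. If $\beta<1$, choose $q$ with $\beta<1-2/q<\min(1,2\beta)$. Then $\zeta h\in L^q$, so
$$zV_z=\mathcal C(\zeta h)(z)-\mathcal C(\zeta h)(0)$$
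lies in $C^{1-2/q}$ and vanishes at $0$. The function $|z|^{1-\beta}/z$ is smooth away from $0$ and homogeneous of degree $-\beta$. Hence its product with $zV_z$ lies in $C^{1-2/q-\beta}$.
\end{proof}

Apply the lemma to the restriction of $\varphi$ to a disc in the $z_j$-direction. This shows that $\xi_j\varphi$ is bounded and H\"older in $z_j$, uniformly in the other variables. Next apply it to the difference of two such restrictions, whose remaining space and time variables are at distance $d$. The right hand side is then at most $Cd^\alpha$, because $\varphi$ and $\partial\bar\partial\varphi(\xi_j,\bar\xi_j)$ are $C^\alpha$. So $\xi_j\varphi$ is H\"older in the remaining variables too. The Euclidean distance is at most $Cd_\beta$, so $\xi_j\varphi$ is $C^\alpha$. This completes the proof of Theorem \ref{main}. \qed

\section{Further remarks}

The exponent in \cite[Theorem 1.1]{Sh1} is not specified, and we have not tried to optimize ours. The estimate of \cite{Sh2} is stated, at positive times, for all $\alpha<\min(1,1/\max_i\beta_i-1)$. Our argument includes $t=0$, but it does not give that range.

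The proof of Theorem \ref{thm:holder} is local, and at positive times it uses only the flow equation and the equivalence with $\omega_\beta$. So it applies on any open set where this equivalence is known. For example, if $\omega$ is a conic metric with $\Ric(\omega)=c\,\omega$ off $D$, then $(1-ct)\omega$ is a local solution for small $t$. This recovers the H\"older continuity of conic \ka-Einstein metrics proved in \cite{GP}. The paper \cite{Sh1} also studies the limit of the flow when the twisted canonical bundle is big, or big and nef. We have not reconsidered those results here.

\end{document}
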